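\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Dg}{\Delta_\gamma}
\newcommand{\dv}{\nabla_{\!\gamma}\cdot}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P(\Rd)}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\title{From the Bakry--\'Emery constant to the spectral gap:\\
optimal rates for the Kolmogorov--Fokker--Planck gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolbeault, Nazaret and Savar\'e proved that the Kolmogorov--Fokker--Planck flow of a $\lambda$-convex potential, $\lambda\ge0$, is a $\lambda$-contracting gradient flow for the transport distances with concave mobility. We determine the optimal constants in their action, contraction and gradient flow estimates, for all smooth potentials with Hessian bounded below. For the mobility $\rho^\alpha$, $0<\alpha<1$, and a convex potential with spectral gap $\lambda_1$, these constants lie between $\frac{2-2\alpha}{2-\alpha}\lambda_1$ and $\lambda_1$, and both bounds are attained. Every log-concave density therefore gives a strict contraction, and so do its small Lipschitz perturbations. We also characterize the mobilities for which the rate is comparable to the spectral gap.
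\end{abstract}

\noindent{\small\textbf{Key words.} Optimal transport, nonlinear mobility, action functional, gradient flows, spectral gap, log-concave measures.\\
\textbf{AMS subject classifications.} 49Q22, 35Q84, 26D10, 47D07.}

\section{Statement of the problem}

Consider on the real line the equation
\begin{equation}\label{eq:model}
\partial_t\rho_t=\rho_t''-V'\rho_t'\,,\qquad V(x)=2\log\big(2\cosh(x/2)\big)\,.
\end{equation}
Its reference measure is the logistic law $\gamma=e^{-V}dx$, whose spectral gap is $\lambda_1=1/4$. Fix $\alpha\in(0,1)$ and set
\begin{equation}\label{eq:theta}
\theta:=\frac{2\,(1-\alpha)}{2-\alpha}\in(0,1)\,.
\end{equation}
If $\rho$ is a probability density with respect to $\gamma$, the Poincar\'e inequality for $\rho^{1-\alpha/2}$ and Jensen's inequality give the Beckner-type inequality
\begin{equation}\label{eq:beckner}
2\,\theta\lambda_1\int\frac{\rho^{2-\alpha}-1}{(2-\alpha)(1-\alpha)}\,d\gamma\le\int\frac{|\rho'|^2}{\rho^\alpha}\,d\gamma\,.
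\end{equation}
The entropy on the left therefore decays exponentially along \eqref{eq:model}.

Dolbeault, Nazaret and Savar\'e \cite{DNS12} showed that \eqref{eq:model} is the gradient flow of this entropy for a transport distance $W_h$ with mobility $h(\rho)=\rho^\alpha$. Their main estimate \cite[Theorems 2.1 and 6.1]{DNS12} says that, when $D^2V\ge\lambda\ge0$ on $\Rd$ and $h$ is concave, the action which defines $W_h$ decays like $e^{-2\lambda t}$. They deduce that $W_h$ is contracted at rate $\lambda$ and that an evolution variational inequality holds with the same constant \cite[Theorems 7.1 and 7.2]{DNS12}. In our example $\inf V''=0$, so these results only say that two solutions do not move apart.

For the usual Wasserstein distance, $h(\rho)=\rho$, nothing more is true, because the contraction rate is the pointwise lower bound of the curvature; see \cite{vRS,BGL}. We show that the situation changes as soon as $\alpha<1$. For \eqref{eq:model}, the best constant in all three statements is
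\[
\theta\lambda_1=\frac{1-\alpha}{2\,(2-\alpha)}\,.
\]
More generally, we identify the best constants in any dimension, with no convexity assumption on $V$, and we compare them sharply with the spectral gap. The results are stated in Section~\ref{sec:formal}.

\medskip
We end this section with the earlier work that is closest to ours. The distances $W_h$ were constructed in \cite{DNS09}. Contraction and geodesic convexity for such distances and for related ones are proved in \cite{DNS12,CLSS,BGG} under pointwise convexity or curvature conditions, by the Eulerian method of \cite{OW,DS}. We use that method in the dual form put forward by Ambrosio, Mondino and Savar\'e, and the formal computation behind Lemma~\ref{le:derivative} is in \cite[Example 2.5]{AMS}. Murai \cite{Murai} recently obtained an evolution variational inequality in bounded nonconvex domains, with a nonpositive constant. He uses the strict concavity of the mobility to control the gradient of $\sqrt{h(\rho)}\,|Du|$, where $u$ is the velocity potential, and so absorbs a boundary term. Lemma~\ref{le:square} below is a sharp, vector-valued form of this control.

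For a single solution much more is known. Inequalities like \eqref{eq:beckner} go back to Beckner \cite{Beckner}, and their derivation from the spectral gap can be found in \cite{LO,DNS08}. In \cite{DNS08}, the Bakry--\'Emery criterion \cite{BE} is replaced by the positivity of a scalar Schr\"odinger operator, in which the coefficient $\theta$ already appears. That criterion is a sufficient condition for the decay of the entropy and of the entropy production. What is new here concerns arbitrary fluxes, pairs of solutions and geodesics, together with the optimality of the constants.

\section{Formal computations: notation, strategy and main results}\label{sec:formal}

Except in Theorem~\ref{thm:rough}, we assume that
\begin{equation}\label{eq:V}
V\in C^\infty(\Rd)\,,\qquad\gamma:=e^{-V}dx\in\cP\,,\qquad\lambda:=\inf_{x\in\Rd,\,|e|=1}D^2V(x)\,e\cdot e>-\infty\,,
\end{equation}
where $\cP$ is the set of probability measures. Densities are taken with respect to $\gamma$, and $\|\cdot\|$ is the norm of $L^2_\gamma$. The \emph{spectral gap} $\lambda_1\ge0$ is the best constant in $\lambda_1\|u-\int u\,d\gamma\|^2\le\|Du\|^2$. The \emph{mobility} always satisfies
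\begin{equation}\label{eq:h}
h\in C^2(0,\infty)\,,\qquad h>0\,,\qquad h''\le0\,,\qquad\lim_{r\to\infty}h(r)/r=0\,.
\end{equation}
It is then nondecreasing, and we extend it to $r=0$ by continuity. Some statements also use the refined assumption of \cite[Theorem 6.1]{DNS12}:
\begin{equation}\label{eq:alpha}
h^{1/\alpha}\ \text{is concave, for some }\alpha\in(0,1)\,.
\end{equation}
In that case $\theta$ is given by \eqref{eq:theta}.

\medskip\noindent\textbf{Flow, action, distance and entropy.}
Let $\dv w:=\nabla\cdot w-DV\cdot w$ and $\Dg:=\dv D$. The Kolmogorov--Fokker--Planck (KFP) flow and its first variation, which acts on vector fields, are
\[
S_t:=e^{t\Dg}\,,\qquad R_t:=e^{-t\mathcal L}\quad\text{with}\quad\mathcal L:=-\Dg+D^2V\,.
\]
We write $\cS_t$ for the flow on measures, so that $\cS_t(\rho\gamma)=(S_t\rho)\gamma$. The \emph{action} is
\[
\Phi(\rho,w):=\int\frac{|w|^2}{h(\rho)}\,d\gamma\,,
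\]
with $0/0=0$. The squared distance $W_h^2(\mu_0,\mu_1)\in[0,\infty]$ is the infimum of $\int_0^1\Phi(\rho_s,w_s)\,ds$ over the weakly$^*$ continuous paths of nonnegative Radon measures $\mu_s=\rho_s\gamma+\mu_s^\perp$ from $\mu_0$ to $\mu_1$ such that
\begin{equation}\label{eq:CE}
\partial_s\mu_s+\nabla\cdot(w_s\gamma)=0
\end{equation}
in the sense of distributions. Here $\mu_s^\perp$ is the singular part of $\mu_s$. Finally, let $\psi''=1/h$ and $\psi(1)=\psi'(1)=0$. The \emph{entropy} is $\Psi(\mu):=\int\psi(\rho)\,d\gamma$ if $\mu=\rho\gamma$, and $+\infty$ if $\mu\not\ll\gamma$.

\medskip\noindent\textbf{The dual action and its dissipation.}
Our strategy is to differentiate the Legendre transform of $\Phi$ in $w$. Set
\begin{align*}
H(\rho,v)&:=\int h(\rho)\,|v|^2\,d\gamma\,,\\
B(\rho,v)&:=\int\Big(h(\rho)\big(|Dv|^2+D^2V\,v\cdot v\big)-\tfrac12\,h''(\rho)\,|D\rho|^2\,|v|^2\Big)d\gamma\,.
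\end{align*}
An integration by parts gives $\frac d{ds}H(S_s\rho,R_{t-s}v)=2B(S_s\rho,R_{t-s}v)$. The action involves all fields $v$, whereas \eqref{eq:CE} is tested only against gradients. This leads to two constants. Let $\cA$ be the set of smooth positive probability densities that are constant outside a compact set, and define
\[
\Lambda_h:=\inf_{\substack{\rho\in\cA\\0\ne v\in C_c^\infty(\Rd;\Rd)}}\frac{B(\rho,v)}{H(\rho,v)}\,,\qquad
K_h:=\inf_{\substack{\rho\in\cA\\0\ne u\in C_c^\infty(\Rd)}}\frac{B(\rho,Du)}{H(\rho,Du)}\,.
\]
Clearly $\lambda\le\Lambda_h\le K_h$. For a power mobility, the substitution $z=\sqrt{h(\rho)}\,v$ allows us to minimize explicitly in $\rho$. What remains is
\[
Q_\theta(z):=\int\Big(|Dz|^2-(1-\theta)\,\big|D|z|\big|^2+D^2V\,z\cdot z\Big)d\gamma\,,\qquad
E_\theta:=\inf_{0\ne z\in C_c^\infty(\Rd;\Rd)}\frac{Q_\theta(z)}{\|z\|^2}\,.
\]

\begin{theorem}[Optimal decay of the action]\label{thm:action}
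Let $\kappa\in\R$. The estimate
\begin{equation}\label{eq:action}
\Phi(S_t\rho,R_tw)\le e^{-2\kappa t}\,\Phi(\rho,w)\qquad\forall\,t\ge0
\end{equation}
holds for all probability densities $\rho$ and all $w\in L^1_\gamma(\Rd;\Rd)$ if and only if $\kappa\le\Lambda_h$. Under \eqref{eq:alpha} we have $\Lambda_h\ge E_\theta$, with equality if $h(r)=r^\alpha$.
\end{theorem}

\noindent\textbf{Contraction and gradient flow structure.}
The metric properties of the flow are governed by $K_h$. Below, $d^+/dt$ is the upper right Dini derivative, and geodesics are minimizing, have constant speed and are parametrized on $[0,1]$.

\begin{theorem}[Optimal contraction]\label{thm:metric}
For $\kappa\in\R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa\le K_h$.
\item[(b)] For all $\mu,\sigma\in\cP$ and $t\ge0$,
\begin{equation}\label{eq:contr}
W_h(\cS_t\mu,\cS_t\sigma)\le e^{-\kappa t}\,W_h(\mu,\sigma)\,.
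\end{equation}
\item[(c)] For all $\mu,\sigma\in\cP$ with $W_h(\mu,\sigma)+\Psi(\sigma)<\infty$ and all $t\ge0$,
\begin{equation}\label{eq:evi}
\frac12\frac{d^+}{dt}W_h^2(\cS_t\mu,\sigma)+\frac\kappa2\,W_h^2(\cS_t\mu,\sigma)\le\Psi(\sigma)-\Psi(\cS_t\mu)\,.
\end{equation}
\item[(d)] Along every geodesic $(\mu_s)$ in $\cP$,
\[
\Psi(\mu_s)\le(1-s)\,\Psi(\mu_0)+s\,\Psi(\mu_1)-\frac\kappa2\,s(1-s)\,W_h^2(\mu_0,\mu_1)\,.
\]
\end{enumerate}
If $d=1$, then $K_h=\Lambda_h$.
\end{theorem}

\noindent\textbf{Comparison with the spectral gap.}
We do not decide whether $K_h=\Lambda_h$ for power mobilities when $d\ge2$. For convex potentials, the next result shows that their ratio is at most $1/\theta$. We write $\lambda_+=\max\{\lambda,0\}$.

\begin{theorem}\label{thm:gap}
Under \eqref{eq:alpha},
\begin{equation}\label{eq:gap}
\lambda+\theta\,(\lambda_1-\lambda_+)\le E_\theta\le\Lambda_h\le K_h\le\lambda_1\,.
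\end{equation}
For $h(r)=r^\alpha$ and convex potentials, the lower bound is sharp. The logistic law has $\lambda=0$, $\lambda_1=1/4$ and $K_h=\theta/4$. Moreover, for any $0\le a<b$ there is a sequence of potentials on $\R$ with $\lambda=a$, $\lambda_1\to b$ and $K_h\to a+\theta\,(b-a)$.
\end{theorem}

For Gaussian measures, all the terms of \eqref{eq:gap} are equal. If $V$ is convex, then $\lambda_1>0$ \cite{Bobkov}. If $\lambda>0$, then $\lambda_1\ge\lambda$, with equality only when $\gamma$ splits off a one-dimensional Gaussian factor of variance $1/\lambda$ \cite{CZ}. Thus, under \eqref{eq:alpha}, \emph{the rate of \cite{DNS12} is strictly improved for every convex potential without such a factor}.

The scalar criterion of \cite{DNS08} uses the bottom of the spectrum of $-\theta\Dg+\lambda_{\min}(D^2V)$. This number is at most $E_\theta$, since $|D|z||\le|Dz|$, and it equals $E_\theta$ if $d=1$. For a product of $d$ logistic laws it tends to $0$ as $d\to\infty$, as the constant test function shows. By \eqref{eq:gap} and the tensorization of $\lambda_1$, we still have $E_\theta\ge\theta/4$ in that case.

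Assumption \eqref{eq:alpha} cannot simply be dropped. The exact condition on the mobility is an integral one.

\begin{theorem}\label{thm:mob}
For a mobility satisfying \eqref{eq:h}, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $M>1$ and $\delta>0$ such that $\int_a^b\sqrt{-h''/h}\,dr\ge\delta$ whenever $0<a<b$ and $h(b)\ge Mh(a)$.
\item[(ii)] There is $c>0$ such that $\Lambda_h\ge c\,\lambda_1$ for every $d$ and every convex $V$ satisfying \eqref{eq:V}.
\item[(iii)] $K_h>0$ for the logistic law.
\end{enumerate}
\end{theorem}

For instance, $h(r)=\log(1+r)$ is strictly concave but violates (i) near $r=0$.

\medskip\noindent\textbf{Nonsmooth potentials.}
In the last result, the potential may take the value $+\infty$ and its Hessian need not be bounded below. The flow $S_t$ is then the semigroup associated with the closure of the form $\int|Du|^2d\gamma$, $u\in C_c^\infty(\Rd)$.

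\begin{theorem}\label{thm:rough}
Assume \eqref{eq:alpha}. Let $\gamma_0$ be a probability measure with a log-concave Lebesgue density and spectral gap $\ell$. Let $U$ be $L$-Lipschitz, and suppose that $\gamma=e^{-U}\gamma_0$ is a probability measure with $\int e^{\delta|x|}d\gamma<\infty$ for some $\delta>0$. Then statements (b) and (c) of Theorem~\ref{thm:metric} hold for $\mu,\sigma\ll\gamma$, with
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\ell,L):=\min_{m\ge\sqrt\ell}\big(\theta m^2-3Lm\big)\ge-\frac{9L^2}{4\theta}\,.
\end{equation}
If $3L<\theta\sqrt\ell$, then $\kappa=\theta\ell-3L\sqrt\ell>0$.
\end{theorem}

The moment condition is automatic if $U$ is bounded below. The case $U=0$ covers every log-concave density, including the Neumann heat flow in a convex body, with rate $\theta\ell$. For an isotropic log-concave measure and $d\ge2$, one has $\ell\ge c/\log d$ with $c>0$ universal \cite{Klartag}. The recent preprint \cite[Theorem 1.1]{BKL}, which builds on work of Song and Zhang, proves the Kannan--Lov\'asz--Simonovits bound $\ell\ge c$. With that bound, \emph{all isotropic log-concave measures contract $W_h$ at the dimension-free rate $c\,\theta$}. Our proofs use neither of these two results.

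\section{Known properties of the flows and of the distance}\label{sec:known}

We fix cut-off functions $\chi_j\in C_c^\infty(\Rd)$ with $0\le\chi_j\uparrow1$ and $\|D\chi_j\|_\infty\to0$.

\subsection{The KFP flow}\label{sec:flow}

We refer to \cite[Chapter 3]{BGL}. The operator $\Dg$ is essentially self-adjoint on $C_c^\infty(\Rd)$, and $S_t$ is a Markov semigroup with a smooth, positive, symmetric kernel $p_t(x,y)$ with respect to $\gamma$. For $\mu\in\cP$ and $t>0$, the density of $\cS_t\mu$ is
\[
S_t\mu(x):=\int p_t(x,y)\,d\mu(y)\,.
\]
For each $y$, the kernel is a positive solution with unit mass. By interior parabolic estimates, $p_t(x,y)$ and its derivatives in $(t,x)$ are therefore bounded on compact subsets of $(0,\infty)\times\Rd$, uniformly in $y$. The same bounds hold for $S_t\mu$, uniformly in $\mu$, and $(t,x,\mu)\mapsto S_t\mu(x)$ is continuous for the weak topology of $\cP$. Moreover $\cS_t\mu\to\mu$ weakly as $t\downarrow0$.

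\subsection{The first variation}

The operator $\mathcal L$ is associated with the closed form
\[
\fa(v,z):=\int\big(Dv:Dz+D^2V\,v\cdot z\big)\,d\gamma\,.
\]
Its domain $\mathbb D$ consists of the fields $v\in W^{1,2}_\gamma(\Rd;\Rd)$ with $\fa(v,v)<\infty$. Smooth compactly supported fields are dense in $\mathbb D$, and $\mathbb D$ is stable under multiplication by bounded Lipschitz functions. By \cite[\S1]{Bakry}, for $u\in C_c^\infty(\Rd)$ and $v\in L^2_\gamma(\Rd;\Rd)$,
\begin{equation}\label{eq:comm}
DS_tu=R_tDu\,,\qquad|R_tv|\le e^{-\lambda t}\,S_t|v|\,.
\end{equation}
Hence $R_t$ extends to $L^1_\gamma$, and $\int R_tw\cdot v\,d\gamma=\int w\cdot R_tv\,d\gamma$ if $w$ is integrable and $v$ is bounded.

Two integrations by parts give Bochner's identity
\begin{equation}\label{eq:bochner}
\|\dv z\|^2=\int\Big(\sum_{i,j}\partial_iz_j\,\partial_jz_i+D^2V\,z\cdot z\Big)d\gamma\le\fa(z,z)\qquad\forall\,z\in C_c^\infty(\Rd;\Rd)\,,
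\end{equation}
with equality for gradients. Since $C_c^\infty(\Rd)$ is a core for $\Dg$, every $u\in\operatorname{Dom}\Dg$ satisfies
\begin{equation}\label{eq:core}
Du\in\overline{DC_c^\infty(\Rd)}^{\,\mathbb D}\,,\qquad\fa(Du,Du)=\|\Dg u\|^2\ge\lambda_1\|Du\|^2\,.
\end{equation}
The last inequality is the spectral theorem, which also shows that $\lambda_1$ is the best constant in it.

\subsection{The action, the distance and the entropy}\label{sec:dist}

Concavity gives $h(r)\le h(1)(1+r)$. For $0\le\rho\in L^1_\gamma$ and $w\in L^1_\gamma$, pointwise optimization and dominated convergence yield
\begin{equation}\label{eq:legendre}
\Phi(\rho,w)=\sup_v\Big\{2\int w\cdot v\,d\gamma-H(\rho,v)\Big\}\,,
\end{equation}
where $v$ ranges either over bounded Borel fields or over $C_c^\infty(\Rd;\Rd)$.

We use the following facts, valid for any reference probability measure; see \cite[Theorems 5.4--5.6]{DNS09} and \cite[Theorems 3.7 and 3.8]{DNS12}.
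\begin{itemize}
\item $W_h$ is a distance, possibly infinite. If $W_h(\mu_0,\mu_1)<\infty$, there is an optimal path. It is a geodesic, and $\Phi(\rho_s,w_s)=W_h^2(\mu_0,\mu_1)$ for a.e.\ $s$.
\item $W_h(\mu_0,\mu_1)$ is jointly lower semicontinuous under weak convergence of $\mu_0$, $\mu_1$ and $\gamma$.
\end{itemize}
Since $\psi$ is nonnegative, convex and superlinear, $\Psi(\mu)$ is also jointly lower semicontinuous in $(\mu,\gamma)$ \cite[Lemma 9.4.3]{AGS}. By Jensen's inequality, $\Psi(\cS_t\mu)\le\Psi(\mu)$.

A path of finite action that starts in $\cP$ stays there. Indeed, $m_j(s):=\int\chi_j^2\,d\mu_s$ satisfies
\[
|m_j'|\le2\,\|D\chi_j\|_\infty\big(h(1)\,(1+m_j)\,\Phi(\rho_s,w_s)\big)^{1/2},
\]
and we can integrate and let $j\to\infty$. Jensen's inequality then gives
\begin{equation}\label{eq:L1}
\Big(\int|w_s|\,d\gamma\Big)^2\le h(1)\,\Phi(\rho_s,w_s)\,.
\end{equation}
Consequently, \eqref{eq:CE} can be tested against bounded $C^1$ functions with bounded derivatives.

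\section{Optimal decay of the action along the KFP flow}

\begin{lemma}\label{le:derivative}
Let $\rho\in\cA$, $v\in C_c^\infty(\Rd;\Rd)$ and $t>0$. Then $(s,r)\mapsto B(S_s\rho,R_rv)$ is continuous on $[0,\infty)^2$, and
\[
\frac d{ds}H(S_s\rho,R_{t-s}v)=2\,B(S_s\rho,R_{t-s}v)\qquad\forall\,s\in[0,t]\,.
\]
\end{lemma}

\begin{proof}
The function $\rho_s:=S_s\rho$ takes its values in $[\min\rho,\max\rho]$. Since $\Dg\rho\in C_c^\infty(\Rd)$, the map $s\mapsto\rho_s$ is $C^1$ in the uniform norm. By \eqref{eq:comm}, $D\rho_s$ is bounded and depends continuously on $s$ in that norm. The field $R_rv$ is bounded, and as a function of $r$ it is $C^1$ in $L^2_\gamma$ and continuous in $\mathbb D$. This proves the continuity statement.

With $v_s:=R_{t-s}v$, we have $h(\rho_s)v_s\in\mathbb D$ and $h'(\rho_s)|v_s|^2\in W^{1,2}_\gamma$. Hence
\[
\frac d{ds}H(\rho_s,v_s)=-\int D\rho_s\cdot D\big(h'(\rho_s)|v_s|^2\big)\,d\gamma+2\,\fa\big(v_s,h(\rho_s)v_s\big)\,.
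\]
On expanding, the two terms $\mp\int h'(\rho_s)\,D\rho_s\cdot D|v_s|^2\,d\gamma$ cancel, and $2B(\rho_s,v_s)$ remains.
\end{proof}

\begin{proposition}[Dual estimate]\label{pr:dual}
Let $\mathcal X$ be either $C_c^\infty(\Rd;\Rd)$ or $DC_c^\infty(\Rd)$. Then $B\ge\kappa H$ on $\cA\times\mathcal X$ if and only if
\begin{equation}\label{eq:dual}
H(\rho,R_tv)\le e^{-2\kappa t}\,H(S_t\rho,v)\qquad\forall\,\rho\in\cA\,,\ v\in\mathcal X\,,\ t>0\,.
\end{equation}
In that case, for every $\mu=\rho\gamma+\mu^\perp\in\cP$,
\begin{equation}\label{eq:dualmu}
H(\rho,R_tv)\le e^{-2\kappa t}\,H(S_t\mu,v)\qquad\forall\,v\in\mathcal X\,,\ t>0\,.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $B\ge\kappa H$ on $\cA\times\mathcal X$, and let $\rho\in\cA$. On any given ball, $S_s\rho$ agrees with an element of $\cA$, namely $\chi\,S_s\rho+c\,(1-\chi)$ for a cut-off function $\chi$ and a suitable $c>0$. So $B(S_s\rho,\cdot)\ge\kappa H(S_s\rho,\cdot)$ on $\mathcal X$. Both forms are continuous on $\mathbb D$, so the inequality extends to the closure of $\mathcal X$ in $\mathbb D$. This closure contains $R_r\mathcal X$; for gradients, this follows from \eqref{eq:comm} and \eqref{eq:core}. Lemma~\ref{le:derivative} and Gronwall's lemma give \eqref{eq:dual}.

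Conversely, \eqref{eq:dual} and Lemma~\ref{le:derivative} give
\[
2\int_0^tB(S_s\rho,R_{t-s}v)\,ds\ge(1-e^{-2\kappa t})\,H(S_t\rho,v)\,.
\]
Dividing by $2t$ and letting $t\downarrow0$, we get $B(\rho,v)\ge\kappa H(\rho,v)$.

The fields $v$ and $R_tv$ are bounded, so \eqref{eq:dual} extends to all probability densities by approximation in $L^1_\gamma$. Apply it to $\rho+S_\eps\mu^\perp\ge\rho$. As $h$ is nondecreasing,
\[
H(\rho,R_tv)\le e^{-2\kappa t}\,H(S_t\rho+S_{t+\eps}\mu^\perp,v)\,.
\]
Since $S_{t+\eps}\mu^\perp\to S_t\mu^\perp$ locally uniformly as $\eps\downarrow0$, we obtain \eqref{eq:dualmu}.
\end{proof}

\begin{lemma}[Elimination of the density]\label{le:square}
Under \eqref{eq:alpha} we have $\Lambda_h\ge E_\theta$. If $h(r)=r^\alpha$, then $\Lambda_h=E_\theta$.
\end{lemma}

\begin{proof}
Set $f:=\sqrt{h(\rho)}$, $z:=fv$ and $Y:=D\log f$, so that $H(\rho,v)=\|z\|^2$. Assumption \eqref{eq:alpha} reads $-hh''\ge\frac{1-\alpha}\alpha(h')^2$. Since $\frac{2(1-\alpha)}\alpha=\frac\theta{1-\theta}$, it gives
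\[
-\tfrac12\,h''(\rho)\,|D\rho|^2|v|^2\ge\frac\theta{1-\theta}\,|z|^2|Y|^2\,,
\]
with equality if $h(r)=r^\alpha$. On the other hand,
\[
f^2|Dv|^2=|Dz|^2-2\,|z|\,D|z|\cdot Y+|z|^2|Y|^2\,.
\]
Adding these relations and completing the square in $Y$, we find
\begin{equation}\label{eq:square}
B(\rho,v)\ge Q_\theta(z)+\frac1{1-\theta}\int\Big|(1-\theta)\,D|z|-|z|\,Y\Big|^2d\gamma\,,
\end{equation}
again with equality if $h(r)=r^\alpha$. By mollification, $Q_\theta(z)\ge E_\theta\|z\|^2$ holds for $z\in C^1_c$. Hence $\Lambda_h\ge E_\theta$.

Now let $h(r)=r^\alpha$ and $z\in C_c^\infty(\Rd;\Rd)$. For $\eps>0$, choose
\[
f:=c_\eps\,(|z|^2+\eps)^{(1-\theta)/2}\,,\qquad\rho:=f^{2/\alpha}\,,\qquad v:=z/f\,,
\]
where $c_\eps>0$ is such that $\rho\in\cA$. The last term of \eqref{eq:square} equals
\[
(1-\theta)\int\frac{\eps^2}{(|z|^2+\eps)^2}\,\big|D|z|\big|^2\,d\gamma\,.
\]
It tends to $0$ with $\eps$, because $D|z|=0$ a.e.\ on $\{z=0\}$. Thus $\Lambda_h\|z\|^2\le Q_\theta(z)$.
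\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Let $\kappa\le\Lambda_h$ and $v\in C_c^\infty(\Rd;\Rd)$. By \eqref{eq:dualmu} and \eqref{eq:legendre},
\[
2\int R_tw\cdot v\,d\gamma-H(S_t\rho,v)\le2\int w\cdot R_tv\,d\gamma-e^{2\kappa t}H(\rho,R_tv)\le e^{-2\kappa t}\,\Phi(\rho,w)\,.
\]
The supremum over $v$ gives \eqref{eq:action}. Conversely, assume \eqref{eq:action}, and take $\rho\in\cA$ and $w:=h(\rho)R_tv$. Then $\Phi(\rho,w)=H(\rho,R_tv)$, and the Cauchy--Schwarz inequality gives
\[
H(\rho,R_tv)=\int R_tw\cdot v\,d\gamma\le e^{-\kappa t}\,H(\rho,R_tv)^{1/2}\,H(S_t\rho,v)^{1/2}\,.
\]
This is \eqref{eq:dual}, so $\kappa\le\Lambda_h$. The remaining assertions are Lemma~\ref{le:square}.
\end{proof}

\section{Optimal contraction of the distance and gradient flow structure}

As in \cite{OW,DS,DNS12}, we let the flow act on a geodesic. Transporting its flux by $R_t$ would only give the constant $\Lambda_h$. To reach $K_h$, we construct the new flux by duality.

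\begin{proposition}\label{pr:suff}
Let $\kappa\le K_h$. Then \eqref{eq:contr} holds. If $W_h(\mu,\sigma)+\Psi(\sigma)<\infty$, then for all $t>0$,
\begin{equation}\label{eq:int}
W_h^2(\cS_t\mu,\sigma)+2t\,\Psi(\cS_t\mu)\le W_h^2(\mu,\sigma)\int_0^1e^{-2\kappa st}\,ds+2t\,\Psi(\sigma)\,.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $W:=W_h(\mu,\sigma)$ is finite. Let $(\mu_s,w_s)$ be an optimal path from $\sigma$ to $\mu$. For $\eps>0$ and $t\ge0$, set
\[
\tau(s):=\eps+st\,,\qquad\varrho_s:=S_{\tau(s)}\mu_s\,,\qquad A:=W^2\int_0^1e^{-2\kappa\tau(s)}ds\,.
\]
By Section~\ref{sec:flow}, $\varrho$ is continuous and positive on $[0,1]\times\Rd$, and $D\varrho$ is locally bounded there. Double integrals below are taken with respect to $d\gamma\,ds$.

\smallskip\noindent\textbf{Step 1: construction of the flux.}
Let $\zeta\in C_c^\infty((0,1)\times\Rd)$. The function $S_{\tau(s)}\zeta_s$ is smooth and bounded. Its derivatives in $s$ and $x$ are $S_{\tau(s)}(\partial_s\zeta_s+t\Dg\zeta_s)$ and $R_{\tau(s)}D\zeta_s$, which are also bounded. Testing \eqref{eq:CE} against it gives
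\[
T(\zeta):=-\iint(\partial_s\zeta+t\Dg\zeta)\,\varrho=\iint R_{\tau(s)}D\zeta_s\cdot w_s\,.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:dualmu} for gradients,
\[
|T(\zeta)|\le W\int_0^1e^{-\kappa\tau(s)}H(\varrho_s,D\zeta_s)^{1/2}ds\le A^{1/2}\Big(\iint h(\varrho)\,|D\zeta|^2\Big)^{1/2}.
\]
The Riesz theorem in $L^2(h(\varrho)\,d\gamma\,ds)$ provides a field $\bar w$ such that
\[
T(\zeta)=\iint\bar w\cdot D\zeta\quad\text{for all }\zeta\,,\qquad\iint\frac{|\bar w|^2}{h(\varrho)}\le A\,.
\]
Equivalently,
\begin{equation}\label{eq:newCE}
\partial_s\varrho+\dv\tilde w=0\,,\qquad\tilde w:=\bar w-t\,D\varrho\,.
\end{equation}
For $t=0$, this path joins $\cS_\eps\sigma$ to $\cS_\eps\mu$ with action at most $e^{-2\kappa\eps}W^2$. This proves \eqref{eq:contr}.

\smallskip\noindent\textbf{Step 2: a truncated chain rule.}
Let $t>0$ and $\Psi(\sigma)<\infty$. For $n\ge2$, set
\[
\psi_n(r):=\int_0^n\frac{(q-r)_+}{h(q)}\,dq\,.
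\]
This function vanishes on $[n,\infty)$, it is locally $C^{1,1}$ on $(0,\infty)$, and $\psi_n''=1/h$ on $(0,n)$. Since $h$ is nondecreasing and $h(q)\ge q\,h(n)/n$ on $(0,n)$, the function $\psi_n$ is bounded and
\[
\sqrt{h}\,|\psi_n'|\le C_n:=\int_0^nh(q)^{-1/2}dq<\infty\,.
\]
On compact subsets of $[0,1]\times\Rd$, the functions $\varrho$, $1/\varrho$ and $D\varrho$ are bounded and $\tilde w$ is square integrable. After a mollification in $s$, we may therefore test \eqref{eq:newCE} against $\chi_j^2\psi_n'(\varrho)$, which gives
\[
\Big[\int\chi_j^2\,\psi_n(\varrho_s)\,d\gamma\Big]_{s=0}^{s=1}=\iint_{\{\varrho<n\}}\Big(\chi_j^2\,\frac{D\varrho}{h(\varrho)}+2\,\chi_j\,\psi_n'(\varrho)\,D\chi_j\Big)\cdot\tilde w\,.
\]
Let $I_j:=\iint_{\{\varrho<n\}}\chi_j^2\,|\tilde w|^2/h(\varrho)$, which is finite. Using $2t\,D\varrho\cdot\tilde w\le|\bar w|^2-|\tilde w|^2$ and $\sqrt{I_j}\le1+I_j$, we obtain
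\[
I_j+2t\Big[\int\chi_j^2\,\psi_n(\varrho_s)\,d\gamma\Big]_{s=0}^{s=1}\le A+4t\,C_n\|D\chi_j\|_\infty\,(1+I_j)\,.
\]
Letting $j\to\infty$ gives
\begin{equation}\label{eq:trunc}
\iint_{\{\varrho<n\}}\frac{|\tilde w|^2}{h(\varrho)}+2t\Big[\int\psi_n(\varrho_s)\,d\gamma\Big]_{s=0}^{s=1}\le A\,.
\end{equation}

\smallskip\noindent\textbf{Step 3: passage to the limit.}
Both $\varrho_0$ and $\varrho_1$ have unit mass. In \eqref{eq:trunc} we can thus replace $\psi_n(r)$ by $\psi_n(r)-\psi_n(1)-\psi_n'(1)(r-1)$, which is nonnegative and increases to $\psi(r)$ as $n\to\infty$. By monotone convergence, \eqref{eq:newCE} and $\Psi(\cS_\eps\sigma)\le\Psi(\sigma)$,
\[
W_h^2(\cS_{t+\eps}\mu,\cS_\eps\sigma)+2t\,\Psi(\cS_{t+\eps}\mu)\le A+2t\,\Psi(\sigma)\,.
\]
Lower semicontinuity as $\eps\downarrow0$ yields \eqref{eq:int}.
\end{proof}

\begin{proposition}\label{pr:nec}
If \eqref{eq:contr} holds whenever $\mu$ and $\sigma$ have densities in $\cA$, then $\kappa\le K_h$.
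\end{proposition}

\begin{proof}
Fix $\rho\in\cA$, $w\in C_c^\infty(\Rd;\Rd)$, $u\in C_c^\infty(\Rd)$ and $t>0$. For small $\eps>0$, the density $\rho^\eps:=\rho-\eps\,\dv w$ belongs to $\cA$. Linear interpolation, with flux $\eps w$, shows that $W_h^2(\rho\gamma,\rho^\eps\gamma)\le\eps^2(\Phi(\rho,w)+o(1))$. Set $\bar\rho:=S_t\rho$, and let $(\mu_s,w_s)$ be an optimal path from $\bar\rho\gamma$ to $(S_t\rho^\eps)\gamma$, with $\mu_s=\rho_s\gamma+\mu_s^\perp$. By assumption, its length satisfies
\[
W_\eps\le\eps\,e^{-\kappa t}\big(\Phi(\rho,w)^{1/2}+o(1)\big)\,.
\]
Moreover,
\begin{equation}\label{eq:lin}
\eps\int w\cdot R_tDu\,d\gamma=\int u\,(S_t\rho^\eps-\bar\rho)\,d\gamma=\iint Du\cdot w_s\le W_\eps\sup_sH(\rho_s,Du)^{1/2}\,.
\end{equation}
The function $\eta:=h'(\bar\rho)|Du|^2$ is nonnegative and belongs to $C^1_c(\Rd)$. The concavity of $h$, \eqref{eq:CE} and \eqref{eq:L1} give
\[
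H(\rho_s,Du)-H(\bar\rho,Du)\le\int\eta\,d(\mu_s-\mu_0)\le\sqrt{h(1)}\,\|D\eta\|_\infty\,W_\eps\,.
\]
Dividing \eqref{eq:lin} by $\eps$ and letting $\eps\downarrow0$, we get
\[
\int w\cdot R_tDu\,d\gamma\le e^{-\kappa t}\,\Phi(\rho,w)^{1/2}\,H(S_t\rho,Du)^{1/2}\,.
\]
Now let $w\to h(\rho)R_tDu$ in $L^2_\gamma$. This proves \eqref{eq:dual} for gradients, and Proposition~\ref{pr:dual} gives $\kappa\le K_h$.
\end{proof}

The remaining implications are known metric arguments, see \cite{DS,MS}. We include them because they are short and $W_h$ may be infinite.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Propositions~\ref{pr:suff} and~\ref{pr:nec} show that (a) and (b) are equivalent. Since $\lambda\le K_h$, inequality \eqref{eq:int} always holds with the constant $\lambda$. In particular, $W_h(\cS_t\mu,\sigma)$ is finite in (c), and by the semigroup property it is enough to check \eqref{eq:evi} at $t=0$.

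\smallskip\noindent(a)$\Rightarrow$(c). Subtract $W_h^2(\mu,\sigma)$ from \eqref{eq:int}, divide by $2t$, and let $t\downarrow0$, using the lower semicontinuity of $\Psi$. As a special case, (c) always holds with the constant $\lambda$.

\smallskip\noindent(c)$\Rightarrow$(d). We may assume that $\Psi(\mu_0)$ and $\Psi(\mu_1)$ are finite. By the triangle inequality,
\[
(1-s)\,W_h^2(\cS_t\mu_s,\mu_0)+s\,W_h^2(\cS_t\mu_s,\mu_1)\ge s(1-s)\,W_h^2(\mu_0,\mu_1)\,,
\]
with equality at $t=0$. The upper derivative of the left side at $t=0$ is thus nonnegative. Bounding it by \eqref{eq:evi} gives (d).

\smallskip\noindent(d)$\Rightarrow$(c). If $\Psi(\mu)=\infty$, then \eqref{eq:evi} at $t=0$ does not depend on $\kappa$, and it holds for $\lambda$. Otherwise, let $(\mu_s)$ be a geodesic from $\mu$ to $\sigma$, of length $W$. For $s\in(0,1)$,
\[
W_h^2(\cS_t\mu,\sigma)\le s^{-1}\,W_h^2(\cS_t\mu,\mu_s)+(1-s)\,W^2\,,
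\]
with equality at $t=0$. Using \eqref{eq:evi} with the constant $\lambda$, and then (d), we find
\begin{align*}
\frac12\frac{d^+}{dt}\Big|_{t=0}W_h^2(\cS_t\mu,\sigma)&\le\frac{\Psi(\mu_s)-\Psi(\mu)}s-\frac{\lambda s}2\,W^2\\
&\le\Psi(\sigma)-\Psi(\mu)-\frac{\kappa(1-s)+\lambda s}2\,W^2\,.
\end{align*}
It remains to let $s\downarrow0$.

\smallskip\noindent(c)$\Rightarrow$(a). Let $\mu$ and $\sigma$ have finite entropy and be at finite distance, and set $g(t):=W_h^2(\cS_t\mu,\cS_t\sigma)$. By \eqref{eq:int}, $W_h^2(\cS_{t+r}\mu,\cS_t\mu)\le2r\,\Psi(\mu)$, and likewise for $\sigma$. So $g$ is continuous. If $\nu$ is the midpoint of a geodesic from $\mu$ to $\sigma$, then
\[
g(t)\le2\,W_h^2(\cS_t\mu,\nu)+2\,W_h^2(\cS_t\sigma,\nu)\,,
\]
with equality at $t=0$. By (c) and its consequence (d),
\[
\frac{d^+g}{dt}(0)\le4\,\big(2\Psi(\nu)-\Psi(\mu)-\Psi(\sigma)\big)-\kappa\,g(0)\le-2\kappa\,g(0)\,.
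\]
The same holds at every time, so $g(t)\le e^{-2\kappa t}g(0)$. Proposition~\ref{pr:nec} gives (a).

\smallskip
Finally, let $d=1$. Every $v\in C_c^\infty(\R)$ has a bounded primitive $u$ with $\Dg u\in C_c^\infty(\R)$, so that $u\in\operatorname{Dom}\Dg$. By \eqref{eq:core}, $v$ is a limit in $\mathbb D$ of gradients of test functions. Hence $K_h=\Lambda_h$.
\end{proof}

\section{Spectral gap estimates and consequences}

\subsection{A Poincar\'e inequality for vector fields}

The next lemma rests on the fact that divergence-free fields have zero mean. Pauly \cite{Pauly} uses the same observation to bound the Maxwell constants of a convex domain by its Poincar\'e constant.

\begin{lemma}\label{le:vector}
For all $z\in\mathbb D$, we have $\fa(z,z)\ge(\lambda+\lambda_1-\lambda_+)\,\|z\|^2$. If $V$ is convex, the best constant in this inequality is $E_1=\lambda_1$.
\end{lemma}

\begin{proof}
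The inequality is obvious if $\lambda_1=0$. Otherwise, take $z\in C_c^\infty(\Rd;\Rd)$ and solve $\Dg u=\dv z$ in $\operatorname{Dom}\Dg$. The field $y:=z-Du$ belongs to $\mathbb D$ and is orthogonal in $L^2_\gamma$ to $D\zeta$ for every $\zeta\in W^{1,2}_\gamma$. Taking for $\zeta$ truncations of the coordinate functions, we find $\int y\,d\gamma=0$. The Poincar\'e inequality for each component gives
\[
\fa(y,y)\ge(\lambda_1+\lambda)\,\|y\|^2\,.
\]
For $\zeta\in C_c^\infty(\Rd)$ we have $\fa(D\zeta,y)=-\int D\Dg\zeta\cdot y\,d\gamma=0$. By \eqref{eq:core}, it follows that $\fa(Du,y)=0$ and
\[
\fa(z,z)\ge\lambda_1\|Du\|^2+(\lambda_1+\lambda)\,\|y\|^2\ge\big(\lambda_1+\min\{\lambda,0\}\big)\,\|z\|^2\,.
\]
We conclude by density. For $\lambda\ge0$, the constant $\lambda_1$ is already optimal on gradients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $|D|z||\le|Dz|$ and $D^2V\ge\lambda$, Lemma~\ref{le:vector} gives
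\[
Q_\theta(z)-\lambda\|z\|^2\ge\theta\,\big(\fa(z,z)-\lambda\|z\|^2\big)\ge\theta\,(\lambda_1-\lambda_+)\,\|z\|^2\,.
\]
The choice $\rho\equiv1$ in the definition of $K_h$ gives $K_h\le\lambda_1$. With Lemma~\ref{le:square}, this proves \eqref{eq:gap}.

Now let $d=1$ and $h(r)=r^\alpha$, so that $K_h=\Lambda_h=E_\theta$. With $z=e^{V/2}y$ we have $\|z\|^2=\int y^2dx$ and
\begin{equation}\label{eq:schr}
Q_\theta(z)=\int_\R\big(\theta\,|y'|^2+q_\theta\,y^2\big)\,dx\,,\qquad q_\theta:=\frac\theta4\,|V'|^2+\Big(1-\frac\theta2\Big)V''\,.
\end{equation}
This formula also holds for $\theta=1$. For the logistic law,
\[
q_\theta(x)=\frac\theta4+\frac{1-\theta}{2\cosh^2(x/2)}\,.
\]
Thus $E_\theta\ge\theta/4$, and widely spread test functions show that $E_\theta=\theta/4$. In particular $\lambda_1=E_1=1/4$.

Let $0\le a<b$. The first Dirichlet eigenvalue of $-y''+(a^2x^2/4+a/2)\,y$ on $(-r,r)$ decreases continuously from $+\infty$ to $a$ as $r$ increases. Choose $r$ so that it equals $b$. Let $\omega\ge0$ be a smooth, even, convex function vanishing exactly on $[-r,r]$, and let $V_n:=ax^2/2+n\omega$, up to normalization. Then $\lambda=a$ for all $n$.

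The corresponding potentials $q_1$ are nonnegative. They equal $a^2x^2/4+a/2$ on $[-r,r]$, and they tend to $+\infty$ uniformly on $\{|x|\ge r+\eps\}$ for every $\eps>0$. So $\lambda_1=E_1\le b$ for all $n$. Normalized almost minimizers of \eqref{eq:schr} with $\theta=1$ are bounded in $H^1(\R)$ and precompact in $L^2(\R)$, and their limits lie in $H^1_0(-r,r)$. By lower semicontinuity, $\lambda_1\to b$.

If $z$ is supported in $(-r,r)$, then $Q_\theta(z)=\theta\,Q_1(z)+(1-\theta)\,a\,\|z\|^2$. Hence $E_\theta\le a+\theta(b-a)$, and \eqref{eq:gap} gives the stated limit.
\end{proof}

\subsection{General mobilities}

\begin{proof}[Proof of Theorem~\ref{thm:mob}]
Write $k:=\sqrt{-h''/h}$.

\smallskip\noindent(i)$\Rightarrow$(ii). We first construct a locally Lipschitz function $F>0$ on $(0,\infty)$ such that
\begin{equation}\label{eq:F}
h/M\le F^2\le Mh\,,\qquad|F'|\le C\,k\,F\,,\qquad C:=\frac{\log M}{2\delta}\,.
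\end{equation}
For each integer $j$ with $\inf h<M^j<\sup h$, let $r_j$ satisfy $h(r_j)=M^j$, and set $F(r_j):=M^{j/2}$. Between consecutive points, let $(\log F)'$ be a constant multiple of $k$. By (i), this multiple is at most $C$. If there is a first or a last point $r_j$, extend $F$ by a constant beyond it. If there is no such integer, take $F:=\sqrt{h(1)}$. In every case \eqref{eq:F} holds.

Let $V$ be convex, $\rho\in\cA$, $v\in C_c^\infty(\Rd;\Rd)$ and $z:=F(\rho)\,v\in\mathbb D$. By \eqref{eq:F} and the Cauchy--Schwarz inequality,
\[
|Dz|^2\le(1+2C^2)\,F(\rho)^2\Big(|Dv|^2+\tfrac12\,k(\rho)^2\,|D\rho|^2|v|^2\Big)\,.
\]
Lemma~\ref{le:vector} then gives
\[
M^{-1}\lambda_1\,H(\rho,v)\le\lambda_1\|z\|^2\le\fa(z,z)\le M\,(1+2C^2)\,B(\rho,v)\,.
\]

\smallskip\noindent(ii)$\Rightarrow$(iii). This follows from $K_h\ge\Lambda_h$ and $\lambda_1=1/4$.

\smallskip\noindent(iii)$\Rightarrow$(i). Suppose that (i) fails, and let $\eps\in(0,1)$. There are $0<a<b$ with $h(a)\le\eps\,h(b)$ and $\int_a^bk\,dr<\eps$. Choose a smooth diffeomorphism $G:[a,b]\to[0,\eps]$ with $G'>k$. Fix $\chi\in C_c^\infty(-2,2)$, independent of $\eps$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. On $J:=[x_0-4,x_0+4]$, set
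\[
\rho(x):=G^{-1}\big(\eps\,\chi(x-x_0)\big)\,,\qquad v(x):=\chi\big((x-x_0)/2\big)\,.
\]
For $x_0$ large, $V''\le\eps$ on $J$ and $b\,\gamma(J)<1/2$. We can then extend $\rho$ to an element of $\cA$, and we extend $v$ by zero.

On $J$ we have $h(\rho)\le h(b)$ and $k(\rho)|\rho'|\le\eps\|\chi'\|_\infty$. Also $\rho=a$ wherever $v'\ne0$, while $\rho=b$ and $v=1$ on $[x_0-1,x_0+1]$. Since $|V'|\le1$, it follows that
\[
B(\rho,v)\le C'\eps\,h(b)\,e^{-V(x_0)}\,,\qquad H(\rho,v)\ge2e^{-1}\,h(b)\,e^{-V(x_0)}\,,
\]
where $C'$ depends only on $\chi$. As $\eps$ is arbitrary, $K_h=\Lambda_h=0$.
\end{proof}

\section{Log-concave measures and their Lipschitz perturbations}

\begin{lemma}\label{le:lip}
Let $V_0$ and $V=V_0+U$ satisfy \eqref{eq:V}, with $V_0$ convex and $|DU|\le L$. If the spectral gap of $\gamma_0:=e^{-V_0}dx$ is at least $\ell$, then the constant $E_\theta$ of $V$ satisfies $E_\theta\ge\kappa(\ell,L)$.
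\end{lemma}

\begin{proof}
Let $z\in C_c^\infty(\Rd;\Rd)$ with $\|z\|=1$. Then $y:=e^{-U/2}z$ has norm $1$ in $L^2_{\gamma_0}$. Set
\[
m:=\Big(\int\big(|Dy|^2+D^2V_0\,y\cdot y\big)\,d\gamma_0\Big)^{1/2}.
\]
By Lemma~\ref{le:vector}, $m\ge\sqrt\ell$. By convexity and \eqref{eq:bochner}, both $Dy$ and $\nabla_{\!\gamma_0}\cdot y$ have norm at most $m$ in $L^2_{\gamma_0}$. Therefore
\begin{align*}
\int|Dz|^2d\gamma&=\int\big|Dy+\tfrac12\,y\otimes DU\big|^2d\gamma_0\ge\int|Dy|^2d\gamma_0-Lm\,,\\
\int D^2U\,z\cdot z\,d\gamma&=-\int DU\cdot\big((y\cdot D)y+(\nabla_{\!\gamma_0}\cdot y)\,y\big)\,d\gamma_0\ge-2Lm\,.
\end{align*}
It follows that $Q_\theta(z)\ge\int\big(\theta|Dz|^2+D^2V\,z\cdot z\big)\,d\gamma\ge\theta m^2-3Lm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We approximate $\gamma$ by smooth measures that almost dominate it.

\smallskip\noindent\textbf{Step 1: the reference measures.}
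The Lebesgue density $f$ of $\gamma_0$ is bounded. After a translation, it is bounded away from zero near the origin. Let $X$ have law $\gamma_0$, let $N$ be an independent standard Gaussian vector, and let $\tau:=1/n$ with $n\ge2$. The vector $X_n:=(X-\tau^2N)/(1-\tau)$ has the smooth, positive, log-concave density
\[
f_n(x)=(1-\tau)^d\;\mathbb E\,f\big((1-\tau)x+\tau^2N\big)\,.
\]
Poincar\'e constants are subadditive under convolution, so its spectral gap is at least $\ell_n:=(1-\tau)^2/(\ell^{-1}+\tau^4)$, which tends to $\ell$. By log-concavity,
\[
f_n(x)\ge f(x)\,(1-\tau)^d\;\mathbb E\Big[\big(f(\tau N)/\sup f\big)^\tau\Big]\,,
\]
and the factor multiplying $f(x)$ tends to $1$.

Let $U_n$ be a mollification of $U$ with $|U_n-U|\le L/n$. It is $L$-Lipschitz and has a bounded Hessian. Since $|X_n-X|\le2\tau(|X|+|N|)$, the moment assumption and dominated convergence give $Z_n:=\mathbb E\,e^{-U_n(X_n)}\to1$. Hence $\gamma_n:=Z_n^{-1}e^{-U_n}f_n\,dx$ satisfies \eqref{eq:V}, and
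\[
\gamma_n=c_n\gamma+\eta_n\,,\qquad\eta_n\ge0\,,\qquad\eta_n(\Rd)=1-c_n\to0\,.
\]
By Lemmas~\ref{le:lip} and~\ref{le:square} and Proposition~\ref{pr:suff}, the estimates \eqref{eq:contr} and \eqref{eq:int} hold for $\gamma_n$ with the constant $\kappa(\ell_n,L)$, which tends to $\kappa(\ell,L)$. We mark the objects associated with $\gamma_n$ by an index $n$.

\smallskip\noindent\textbf{Step 2: the data.}
For $\mu\in\cP$, set $\mu^n:=c_n\mu+\eta_n$. Let $\beta:=c_n\,d\gamma/d\gamma_n\in[0,1]$. If $(\mu_s,w_s)$ solves \eqref{eq:CE} for $\gamma$, then $(\mu_s^n,\beta w_s)$ solves it for $\gamma_n$. The absolutely continuous part of $\mu^n_s$ has density at least $\beta\rho_s+1-\beta$ with respect to $\gamma_n$, with equality if $\mu_s\ll\gamma$. Since $h(\beta r+1-\beta)\ge\beta h(r)$ and $\psi(\beta r+1-\beta)\le\beta\psi(r)$, we obtain
\begin{equation}\label{eq:recovery}
W_{h,n}(\mu^n,\sigma^n)\le W_h(\mu,\sigma)\,,\qquad\Psi_n(\sigma^n)\le\Psi(\sigma)\,.
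\end{equation}

\smallskip\noindent\textbf{Step 3: the flows.}
Let $u\in C_c^\infty(\Rd)$ and $u^n_t:=S^n_tu$. Then $|u^n_t|\le\|u\|_\infty$ and
\[
\int|Du^n_t|^2d\gamma_n+2\int_0^t\!\!\int|\partial_ru^n_r|^2\,d\gamma_n\,dr\le\|Du\|_\infty^2\,.
\]
Let $\mathcal D$ be the domain of the closed form of $\gamma$. Each $u_t^n$ belongs to $\mathcal D$, as the limit of $\chi_ju^n_t$. Since $c_n\gamma\le\gamma_n$, the sequence $(u^n)$ is bounded in $L^2(0,T;\mathcal D)\cap H^1(0,T;L^2_\gamma)$ for every $T$. For $\zeta\in C_c^\infty((0,T)\times\Rd)$ we have
\[
\int_0^T\!\!\int\big(\zeta\,\partial_tu^n+Du^n\cdot D\zeta\big)\,d\gamma_n\,dt=0\,,
\]
and the contribution of $\eta_n$ to this integral is $O(\sqrt{1-c_n})$. Every weak limit of $(u^n)$ is therefore the unique variational solution $S_tu$. Thus, for each $t$, $u^n_t\to S_tu$ weakly in $L^2_\gamma$, and also weakly$^*$ in $L^\infty_\gamma$. For $\mu\ll\gamma$ we deduce that
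\[
\int u\,d\cS_t^n\mu^n=\int u_t^n\,d\mu^n\longrightarrow\int S_tu\,d\mu=\int u\,d\cS_t\mu\,.
\]
So $\cS^n_t\mu^n\to\cS_t\mu$ weakly.

By \eqref{eq:recovery} and the lower semicontinuity properties of Section~\ref{sec:dist}, the estimates \eqref{eq:contr} and \eqref{eq:int} pass to the limit. Finally, \eqref{eq:evi} follows from \eqref{eq:int} as in the proof of Theorem~\ref{thm:metric}.
\end{proof}

\begin{remark}[Regularity of the mobility]
The assumption $h\in C^2$ is needed to define $B$, but not for the explicit rates. Suppose that $h>0$ only satisfies \eqref{eq:alpha}, and set
\[
h_\eps(r):=\Big(\int h(e^{\eps s}r)^{1/\alpha}\,\varphi(s)\,ds\Big)^\alpha,
\]
where $\varphi$ is a mollifier supported in $[-1,1]$. Then $h_\eps$ satisfies \eqref{eq:h} and \eqref{eq:alpha}, and $e^{-\eps}\le h_\eps/h\le e^\eps$. The same bounds hold for the ratios of the corresponding $\Phi$, $W_h^2$ and $\Psi$. So \eqref{eq:action}, \eqref{eq:contr} and \eqref{eq:int} hold for $h$ with $\kappa=E_\theta$, and Theorem~\ref{thm:rough} remains valid. Replacing $h$ by $h(m\,\cdot)$ extends \eqref{eq:action}, with the same rate $E_\theta$, to densities of any mass $m>0$.
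\end{remark}

\end{document}
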